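\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\hh}{\mathrm h}
\newcommand{\cco}{\mathrm{co}}
\newcommand{\lec}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A short proof of the inviscid limit with Navier boundary conditions]
{A short proof of uniform conormal bounds and the inviscid limit
with Navier boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ayd{\i}n and Kukavica on uniform bounds and the inviscid limit for the Navier-Stokes equations in the half-space with Navier boundary conditions. The $L^2$ and $L^\infty$ bounds for the velocity and for its normal derivative all come from one pointwise inequality of Bernstein type. The argument does not depend on the sign of the friction coefficient, and it closes without conormal assumptions on the gradient. Consequently, it also yields their existence theorem for the Euler equations.
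\end{abstract}

\maketitle

\section{Introduction}\label{sec.int}

This paper concerns the limit $\nu\to0$ in the Navier-Stokes equations
\begin{equation}\label{NSE}
 \partial_t u^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=0,
 \qquad \dv u^\nu=0,
\end{equation}
posed in $\Omega=\{(x_\hh,z):x_\hh\in\RR^2,\ z>0\}$ with the Navier conditions
\begin{equation}\label{BC}
 u_3^\nu=0,\qquad \partial_z u^\nu_\hh=2\mu u^\nu_\hh
 \qquad\text{on }\partial\Omega.
\end{equation}
Here $u_\hh=(u_1,u_2)$, and $\mu\in\RR$ is the friction coefficient. The limiting problem is the Euler system
\begin{equation}\label{euler}
 \partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,
 \qquad u_3|_{\partial\Omega}=0.
\end{equation}

Iftimie and Planas~\cite{IP} proved convergence in $L^2$ to a given regular Euler solution, and the boundary layer is described in~\cite{GK,IS}. Because of this layer, only one normal derivative can be expected to stay bounded. Masmoudi and Rousset~\cite{MR1} obtained uniform bounds of this kind, in general domains, for
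\begin{equation*}
 (u_0,\nabla u_0)\in H^7_\cco\times(H^6_\cco\cap W^{1,\infty}_\cco);
\end{equation*}
the conormal spaces are defined in Section~\ref{sec.pre}. For the half-space, the theorems of Ayd{\i}n and Kukavica~\cite{AK1} require only
\begin{equation}\label{AKdata}
 (u_0,\nabla u_0)\in(H^4_\cco\cap W^{2,\infty}_\cco)\times(H^m_\cco\cap L^\infty),
\end{equation}
with $m=2$ for $\mu\in\RR$ and $m=1$ for $\mu\ge0$. For the Euler equations alone, they dropped the condition $\nabla u_0\in H^m_\cco$ by a separate construction, which is carried out in~\cite{AK2}. Ayd{\i}n~\cite{A} then developed an $L^p$ theory based on maximal regularity, again with conormal assumptions on $\nabla u_0$ that depend on the sign of~$\mu$. In~\cite{A}, the result of~\cite{AK1} for $\mu\in\RR$ is quoted with $u_0\in H^5_\cco$, and the direct propagation of the $W^{2,\infty}_\cco$ norm for $\mu<0$ is described as unclear.

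We prove the four theorems of~\cite{AK1}, as well as the $H^5_\cco$ version, by a single argument. To explain the simplification, we recall that \cite{AK1} contains three separate conormal estimates: an energy estimate for $u$, another for the normal derivative, and an $L^p$ estimate with $p\to\infty$ for the $W^{2,\infty}_\cco$ norm. Each of them expands the commutator of $\Delta$ with powers of $\varphi\partial_z$, where $\varphi=z/(1+z)$. The third one leaves the term $\nu\Vert\partial_zu\Vert_{W^{1,\infty}_\cco}^2$ and, if $\mu<0$, a boundary integral. These two terms are the reason for the conditions $m=1$ and $m=2$ in~\eqref{AKdata}.

We instead differentiate the equation with ordinary derivatives, which commute with $\Delta$, and attach the weights after squaring. For a small constant $\theta>0$, we consider the scalar function
\begin{equation}\label{Eintro}
 E=e^{-4\mu\varphi}\sum_{|\alpha|\le m}\theta^{\alpha_3}\varphi^{2\alpha_3}|\partial^\alpha g|^2,
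\end{equation}
where $g$ is the velocity or a modified vorticity. When $\nu\Delta$ falls on the weight of a term with $j$ normal derivatives, the error is absorbed \emph{pointwise} by the dissipation of the terms with $j-1$ normal derivatives. The exponential factor makes $\partial_zE$ vanish on the boundary, for either sign of~$\mu$. Thus $E$ is a subsolution of a drift-diffusion equation with the Neumann condition. Integration gives the $L^2$ bounds and the maximum principle gives the $L^\infty$ bounds, with the pressure treated as a source in both cases.

Neither of the two terms mentioned above appears, and the nonlinear estimate closes for
\begin{equation}\label{ourdata}
 (u_0,\nabla u_0)\in(H^4_\cco\cap W^{2,\infty}_\cco)\times L^\infty,\qquad \mu\in\RR.
\end{equation}
Conormal regularity of $\nabla u_0$, when present, is propagated afterwards by a linear Gr\"onwall inequality. The Euler solution is obtained as the inviscid limit, so it needs no construction of its own.

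Several ingredients come from earlier work. The function \eqref{Eintro} is an instance of Bernstein's classical method (see~\cite[Chapter~15]{GT}), and an exponential factor is the usual way to remove a Robin condition. The modified vorticity and the use of the quotient $u_3/\varphi$ are from~\cite{MR1}. The norm in \eqref{ourdata}, the distribution of derivatives in the convective term, and the form of the pressure bound are from~\cite{AK1,AK2}. The operators $\varphi^j\partial_z^j$ are used, for instance, in~\cite{IKS}. We prove everything that we need from these papers. Apart from textbook facts about Sobolev spaces, we quote only a lemma of J.-L.~Lions and the local theory of semilinear parabolic equations, both for a fixed viscosity.

\section{Preliminaries and the Main Results}\label{sec.pre}

The spaces $H^m_\cco$ and $W^{m,\infty}_\cco$ consist of the functions $g$ for which $Z^\alpha g$ belongs to $L^2(\Omega)$, respectively $L^\infty(\Omega)$, for all $|\alpha|\le m$, where $Z=(\partial_1,\partial_2,\varphi\partial_z)$ and $\varphi=z/(1+z)$. We set
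\begin{equation*}
 J^\alpha=\varphi^{\alpha_3}\partial^\alpha,\qquad
 |g|_m^2=\sum_{|\alpha|\le m}|J^\alpha g|^2,\qquad
 \Vert g\Vert_{m,r}=\bigl\Vert\,|g|_m\bigr\Vert_{L^r(\Omega)},\qquad
 \Vert g\Vert_m=\Vert g\Vert_{m,2}.
\end{equation*}
Since $Z_3J^\alpha=J^{\alpha+e_3}+\alpha_3\varphi'J^\alpha$ and all derivatives of $\varphi$ are bounded, $|g|_m$ is pointwise comparable to $\sum_{|\alpha|\le m}|Z^\alpha g|$. Hence these norms are equivalent to the usual conormal ones. The operators $J^\alpha$ obey the ordinary Leibniz rule, and
\begin{equation}\label{elem}
 |g|_{m+1}\lec|g|+|\nabla g|_m,\qquad
 |\nabla J^\alpha g|\lec|\nabla g|_{|\alpha|}.
\end{equation}
We fix $\mu\in\RR$ and an integer $k\ge4$; the main case is $k=4$. Constants implicit in $\lec$ depend only on $\mu$ and on the indices of the norms involved. We write $H^\infty=\bigcap_jH^j(\Omega)$ and
\begin{equation*}
 N[u]=1+\Vert u\Vert_k+\Vert u\Vert_{2,\infty}+\Vert\nabla u\Vert_{L^\infty}.
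\end{equation*}

Let $H$ be the space of divergence-free $L^2$ fields with $u_3=0$ on $\partial\Omega$, and let $V=H\cap H^1$. Recall that $H^\perp$ consists of the gradients in $L^2$ and that the orthogonal projection $P$ onto $H$ is bounded on every~$H^j$. The Navier condition corresponds to the form
\begin{equation*}
 a(u,v)=\int_\Omega\nabla u:\nabla v+2\mu\int_{\partial\Omega}u\cdot v,\qquad u,v\in V.
\end{equation*}
By the trace inequality $\Vert v\Vert_{L^2(\partial\Omega)}^2\le2\Vert v\Vert_{L^2}\Vert\partial_zv\Vert_{L^2}$, this form is bounded and
\begin{equation}\label{coer}
 a(v,v)\ge\tfrac12\Vert\nabla v\Vert_{L^2}^2-8\mu^2\Vert v\Vert_{L^2}^2.
\end{equation}
A \emph{solution} with viscosity $\nu\in[0,1]$ is a field $u\in C([0,T];H)\cap L^\infty_{t,x}$, with $\nabla u\in L^2_{t,x}$ if $\nu>0$ and $\nabla u\in L^\infty_{t,x}$ if $\nu=0$, such that
\begin{equation}\label{weak}
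 \frac{d}{dt}(u,v)+\nu a(u,v)+(u\cdot\nabla u,v)=0,\qquad v\in V.
\end{equation}
Here and below, terms carrying the factor $\nu$ are omitted when $\nu=0$. Thus \eqref{weak} is the weak form of \eqref{NSE}--\eqref{BC} for $\nu>0$ and of \eqref{euler} for $\nu=0$.

\begin{Theorem}[Existence, uniqueness, and uniform bounds]\label{T01}
Let $u_0\in H$ satisfy $N[u_0]<\infty$. There are $T,M>0$, depending only on $\mu$, $k$, and $N[u_0]$, such that the following holds for every $\nu\in[0,1]$.
\begin{itemize}
\item[i.] There is exactly one solution $u^\nu$ on $[0,T]$ with $u^\nu(0)=u_0$. It belongs to $C([0,T];H^{k-1}_\cco)$, and
\begin{equation}\label{main1}
 \sup_{[0,T]}\bigl(\Vert u^\nu\Vert_k^2+\Vert u^\nu\Vert_{2,\infty}^2
 +\Vert\nabla u^\nu\Vert_{L^\infty}^2\bigr)
 +\nu\int_0^T\Vert\nabla u^\nu\Vert_k^2\,dt\le M.
\end{equation}
\item[ii.] If also $\nabla u_0\in H^m_\cco$, where $0\le m\le k-2$, then
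\begin{equation}\label{main2}
 \sup_{[0,T]}\Vert\nabla u^\nu\Vert_m^2+\nu\int_0^T\Vert D^2u^\nu\Vert_m^2\,dt
 \le M\bigl(1+\Vert\nabla u_0\Vert_m^2\bigr),
\end{equation}
and for $\nu>0$ the conditions \eqref{BC} hold in the sense of traces.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Inviscid limit]\label{T02}
In the setting of Theorem~\ref{T01}, we have $u^\nu\to u^0$ in $L^\infty(0,T;L^2\cap L^\infty)$ as $\nu\to0$. If $\nabla u_0\in L^2$, then
\begin{equation}\label{rate}
 \sup_{[0,T]}\Vert u^\nu-u^0\Vert_{L^2}^2\le M'\nu,\qquad
 \sup_{[0,T]}\Vert u^\nu-u^0\Vert_{L^\infty}^2\le M'\nu^{2/5},
\end{equation}
where $M'$ depends only on $\mu$, $k$, $N[u_0]$, and $\Vert\nabla u_0\Vert_{L^2}$.
\end{Theorem}

For $k=4$, the choice $m=2$ gives Theorems~2.1 and~2.2 of~\cite{AK1}, the choice $m=1$ gives Theorem~2.3 there without the restriction $\mu\ge0$, and part~(i) with $\nu=0$ gives Theorem~2.4.

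One index needs a comment. The dissipation in \cite[Theorem~2.1]{AK1} is printed as $\nu\int\Vert\nabla u^\nu\Vert_5^2$, whereas the a~priori estimate stated in that paper has $\nu\int\Vert\nabla u^\nu\Vert_4^2$. The index~$5$ is impossible for general data in~\eqref{AKdata}; see Remark~\ref{R01}. It is correct for $u_0\in H^5_\cco$ with $\nabla u_0\in H^2_\cco\cap L^\infty$, the hypothesis quoted in~\cite{A}. This is our case $(k,m)=(5,2)$, since such data belong to $W^{2,\infty}_\cco$ by \eqref{emb} below.

The following inequalities are standard (cf.~\cite{Gu,MR1,MR2}), and we include their proofs.

\begin{Lemma}\label{L01}
Let $g\in H^\infty$ and $u\in H\cap H^\infty$. For integers $j\ge0$, $l\ge1$, and $0\le i\le l$, we have
\begin{equation}\label{GN}
 \Vert g\Vert_{j+i,2l/i}\lec\Vert g\Vert_{j,\infty}^{1-i/l}\Vert g\Vert_{j+l}^{i/l},
 \qquad
 \Vert g\Vert_i\lec\Vert g\Vert_{L^2}^{1-i/l}\Vert g\Vert_l^{i/l},
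\end{equation}
and for every multi-index $\beta$,
\begin{equation}\label{hardy}
 \Vert\varphi^{-1}J^\beta u_3\Vert_{L^r}\lec\Vert u\Vert_{|\beta|+1,r},
 \qquad 2\le r\le\infty.
\end{equation}
Also, for any $g$ for which the right-hand side is finite,
\begin{equation}\label{emb}
 \Vert g\Vert_{2,\infty}^2\lec\Vert\nabla g\Vert_j\Vert g\Vert_{7-j},\qquad j=2,3.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
For $2\le r<\infty$ and $n=1,2,3$, one integration by parts gives
\begin{equation*}
 \int_\Omega|Z_n\psi|^r\lec\int_\Omega|\psi|\,|Z_n\psi|^{r-2}\bigl(|Z_n^2\psi|+|Z_n\psi|\bigr).
\end{equation*}
Taking $\psi=Z^\alpha g$ and using H\"older's inequality, we get $\Vert g\Vert_{s,r}^2\lec\Vert g\Vert_{s-1,r_1}\Vert g\Vert_{s+1,r_2}$ whenever $s\ge1$ and $2/r=1/r_1+1/r_2$. Thus, if $b_i$ denotes either left-hand side in \eqref{GN}, then $b_i^2\lec b_{i-1}b_{i+1}$. The sequence $\log b_i+Ci^2$ is therefore convex for a large $C$, which proves~\eqref{GN}.

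If $\beta_3\ge1$, then \eqref{hardy} follows from $\varphi^{-1}J^\beta u_3=-J^{\beta-e_3}\dv_\hh u_\hh$. If $\beta_3=0$, then $J^\beta u_3$ vanishes on the boundary, and we use $\varphi^{-1}=1+z^{-1}$, Hardy's inequality in $z$, and $\partial_zu_3=-\dv_\hh u_\hh$.

Finally, the horizontal Fourier transform of $\psi=J^\alpha g$, where $|\alpha|\le2$, satisfies $|\hat\psi(\xi,z)|^2\le2\Vert\partial_z\hat\psi(\xi,\cdot)\Vert_{L^2_z}\Vert\hat\psi(\xi,\cdot)\Vert_{L^2_z}$. Since $\langle\xi\rangle^{-3}$ is integrable on $\RR^2$,
\begin{equation*}
 \Vert\psi\Vert_{L^\infty}^2\lec\sup_z\int_{\RR^2}\langle\xi\rangle^3|\hat\psi|^2\,d\xi
 \lec\Vert\langle\xi\rangle^{j-2}\partial_z\hat\psi\Vert_{L^2}
 \Vert\langle\xi\rangle^{5-j}\hat\psi\Vert_{L^2},
\end{equation*}
and \eqref{emb} follows from~\eqref{elem}.
\end{proof}

For the construction, it is convenient to allow a small force. Given $\nu\in(0,1]$, a \emph{smooth solution} on $[0,T]$ with the force $f$ consists of $u,f\in C^\infty([0,T];H\cap H^\infty)$ and $\nabla p\in C^\infty([0,T];H^\infty)$ satisfying \eqref{BC} and
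\begin{equation}\label{forced}
 Lu=f-\nabla p,\qquad\text{where}\quad L=\partial_t+u\cdot\nabla-\nu\Delta.
\end{equation}

\begin{Proposition}[A priori estimates]\label{P.Ap}
For every $K\ge1$ there are $T_0,M>0$, depending only on $K$, $\mu$, and $k$, with the following property. If $u$ is a smooth solution on $[0,T]$, where $T\le T_0$, with $N[u(0)]\le K$ and $\int_0^T\Vert f\Vert_{H^k}\,dt\le1$, then $u$ satisfies \eqref{main1} and \eqref{main2} with $u_0=u(0)$, for all $0\le m\le k-2$.
\end{Proposition}

Proposition~\ref{P.Ap} is proven in Sections~\ref{sec.co}--\ref{sec.apri}, where $u$ denotes a smooth solution and $N=N[u(t)]$. Smooth solutions are constructed in Section~\ref{sec.app}, and we pass to the limit in Section~\ref{sec.main}.

\section{Conormal Derivative Estimates in $L^2$ and $L^\infty$}\label{sec.co}

The terms produced by differentiating $u\cdot\nabla g$ are collected in
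\begin{equation}\label{Q}
 Q_m[g]=\sum_{|\beta|+|\gamma|\le m,\ \beta\ne0}
 \bigl(|J^\beta u|\,|J^\gamma\nabla_\hh g|+|J^\beta u_3|\,|J^\gamma\partial_zg|\bigr),
\end{equation}
with $Q_0[g]=0$. The following linear estimate is the main step of the paper.

\begin{Proposition}\label{P.Con}
Let $g\in C^\infty([0,T];H^\infty)$, and assume that each component of $g$ satisfies either $g_i=0$ or $\partial_zg_i=2\mu g_i$ on $\partial\Omega$. Then, for $m\ge0$ and $r\in\{2,\infty\}$,
\begin{equation}\label{lin}
\begin{split}
 &\Vert g(t)\Vert_{m,r}^2+\mathbf 1_{r=2}\,\nu\int_0^t\Vert\nabla g\Vert_m^2\,ds\\
 &\qquad\lec\Vert g(0)\Vert_{m,r}^2
 +\int_0^t\Vert g\Vert_{m,r}
 \bigl(N\Vert g\Vert_{m,r}+\Vert Lg\Vert_{m,r}+\Vert Q_m[g]\Vert_{L^r}\bigr)\,ds.
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Con}]
For $0\le j\le m$, let $G_j$ be the vector of all $\partial^\alpha g$ with $|\alpha|\le m$ and $\alpha_3=j$. Since $\partial^\alpha$ commutes with $\partial_t-\nu\Delta$, the Leibniz rule gives
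\begin{equation}\label{LG}
 \varphi^j|LG_j|\lec|Lg|_m+Q_m[g].
\end{equation}
Let $w_j=e^{-4\mu\varphi}\varphi^{2j}$, which is comparable to $\varphi^{2j}$. With the convention $w_{-1}=w_0$, we have
\begin{equation*}
 |w_j''|+\frac{(w_j')^2}{w_j}\lec w_{j-1},\qquad
 |u_3w_j'|\lec\frac{|u_3|}{\varphi}\,w_j\lec Nw_j,
\end{equation*}
where the last inequality is \eqref{hardy} with $\beta=0$. In the identity
\begin{equation*}
 L(w_j|G_j|^2)+2\nu w_j|\nabla G_j|^2
 =2w_jG_j\cdot LG_j+(u_3w_j'-\nu w_j'')|G_j|^2-4\nu w_j'G_j\cdot\partial_zG_j,
\end{equation*}
the last term is at most $\nu w_j|\nabla G_j|^2+4\nu(w_j')^2w_j^{-1}|G_j|^2$. Hence, for some $C_0=C_0(\mu,m)$,
\begin{equation}\label{level}
 L(w_j|G_j|^2)+\nu w_j|\nabla G_j|^2
 \le2w_j|G_j|\,|LG_j|+C_0Nw_j|G_j|^2+C_0\nu w_{j-1}|G_j|^2.
\end{equation}
For $j=0$, the last term is bounded by the one before it, as $\nu\le1\le N$. For $j\ge1$, every entry of $G_j$ is an entry of $\partial_zG_{j-1}$, so this term is at most $C_0\nu w_{j-1}|\nabla G_{j-1}|^2$. We multiply \eqref{level} by $\theta^j$, where $\theta=1/(2C_0)$, and sum in~$j$. Each such term is then absorbed by half of the dissipation at the level $j-1$. In view of \eqref{LG}, the function $E=\sum_{j=0}^m\theta^jw_j|G_j|^2$, which is comparable to $|g|_m^2$, satisfies
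\begin{equation}\label{key}
 LE+c\nu|\nabla g|_m^2\le C|g|_m\bigl(N|g|_m+|Lg|_m+Q_m[g]\bigr),
\end{equation}
with $c,C>0$ depending only on $\mu$ and $m$.

On the boundary, $w_j=w_j'=0$ for $j\ge1$, while $w_0=1$ and $w_0'=-4\mu$. Horizontal derivatives preserve the boundary conditions on $g$, so that $\partial_z|G_0|^2=4\mu|G_0|^2$ there. Therefore,
\begin{equation}\label{neu}
 \partial_zE=0\qquad\text{on }\partial\Omega.
\end{equation}

By \eqref{neu} and $u\in H$, we have $\int_\Omega LE=\frac{d}{dt}\int_\Omega E$. Integrating \eqref{key} thus gives \eqref{lin} for $r=2$.

For $r=\infty$, let $b(t)$ be the supremum over $\Omega$ of the right-hand side of \eqref{key}, and let $\epsilon>0$. Suppose that $E-\int_0^tb\,ds-\epsilon t$ exceeds $\Vert E(0)\Vert_{L^\infty}$ somewhere. Since $E\to0$ as $|x|\to\infty$, uniformly in time, this function attains its maximum over $\overline\Omega\times[0,T]$ at a point with $t>0$. At that point, $\partial_tE\ge b+\epsilon$, $\nabla E=0$, and $\Delta E\le0$; by \eqref{neu}, this is true also if $z=0$. This contradicts $LE\le b$. Hence $\Vert E(t)\Vert_{L^\infty}\le\Vert E(0)\Vert_{L^\infty}+\int_0^tb\,ds$, as required.
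\end{proof}

\begin{Lemma}\label{L.Q}
We have $\Vert Q_k[u]\Vert_{L^2}+\Vert Q_2[u]\Vert_{L^\infty}\lec N^2$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.Q}]
We write $J^\beta u_3\,J^\gamma\partial_zg=(\varphi^{-1}J^\beta u_3)\,J^{\gamma+e_3}g$. By \eqref{hardy}, the $L^r$ norm of the $(\beta,\gamma)$ term in \eqref{Q} is at most a constant times
\begin{equation}\label{bil}
 \Vert u\Vert_{|\beta|+1,r_1}\Vert g\Vert_{|\gamma|+1,r_2},\qquad
 \frac1{r_1}+\frac1{r_2}=\frac1r\le\frac12.
\end{equation}
Now let $g=u$. The terms of $Q_m[u]$ with $\gamma=0$ are bounded directly by $2|u|_m|\nabla u|$, which suffices for both claims. The remaining terms of $Q_2[u]$ have $|\beta|=|\gamma|=1$, and \eqref{bil} gives $\Vert u\Vert_{2,\infty}^2$. For the remaining terms of $Q_k[u]$, put $l=k-2$ and $i=|\beta|-1\in[0,l]$. Then $|\gamma|+1\le2+l-i$, and \eqref{bil} is bounded by
\begin{equation*}
 \Vert u\Vert_{2+i,2l/i}\Vert u\Vert_{2+l-i,2l/(l-i)}\lec\Vert u\Vert_{2,\infty}\Vert u\Vert_k,
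\end{equation*}
thanks to~\eqref{GN}.
\end{proof}

\section{Normal Derivative Estimates}\label{sec.no}

Let $\omega=\curl u$ and $v^\perp=(-v_2,v_1)$. Following~\cite{MR1}, we set
\begin{equation*}
 \eta=\omega_\hh-2\mu u_\hh^\perp=(\partial_zu_\hh-\nabla_\hh u_3-2\mu u_\hh)^\perp.
\end{equation*}
By \eqref{BC}, $\eta$ vanishes on $\partial\Omega$, so Proposition~\ref{P.Con} applies to it. Each entry of $\nabla u$ is a linear combination, with constant coefficients, of entries of $\eta$, $u$, and $\nabla_\hh u$. Thus
\begin{equation}\label{equiv}
 |\eta|_m\lec|\nabla u|_m+|u|_m,\qquad
 |\nabla u|_m\lec|\eta|_m+|u|_{m+1},\qquad
 |D^2u|_m\lec|\nabla\eta|_m+|\nabla u|_{m+1}.
\end{equation}

\begin{Proposition}\label{P.Nor}
For $0\le m\le k-2$, we have
\begin{align*}
 \Vert L\eta\Vert_{L^\infty}&\lec N^2+\Vert\nabla p\Vert_{L^\infty}+\Vert f\Vert_{H^k},\\
 \Vert L\eta\Vert_m+\Vert Q_m[\eta]\Vert_{L^2}
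 &\lec N\Vert\eta\Vert_m+N^2+\Vert\nabla p\Vert_m+\Vert f\Vert_{H^k}.
\end{align*}
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Nor}]
The equation \eqref{forced} and its curl give
\begin{equation*}
 L\eta=\omega\cdot\nabla u_\hh+2\mu\nabla_\hh^\perp p+(\curl f)_\hh-2\mu f_\hh^\perp.
\end{equation*}
This yields the first inequality, as well as the second one for $m=0$. For $m\ge1$, the Leibniz rule, \eqref{bil}, and \eqref{GN} imply
\begin{align*}
 \Vert\omega\cdot\nabla u_\hh\Vert_m
 &\lec\sum_{i=0}^m\Vert\nabla u\Vert_{i,2m/i}\Vert\nabla u\Vert_{m-i,2m/(m-i)}
 \lec\Vert\nabla u\Vert_{L^\infty}\Vert\nabla u\Vert_m,\\
 \Vert Q_m[\eta]\Vert_{L^2}
 &\lec\sum_{i=0}^{m-1}\Vert u\Vert_{2+i,2m/i}\Vert\eta\Vert_{m-i,2m/(m-i)}
 \lec\bigl(\Vert u\Vert_{2,\infty}+\Vert u\Vert_{m+2}\bigr)
 \bigl(\Vert\eta\Vert_{L^\infty}+\Vert\eta\Vert_m\bigr).
\end{align*}
By \eqref{equiv} and $m+2\le k$, both expressions are $\lec N(N+\Vert\eta\Vert_m)$.
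\end{proof}

\section{Pressure Estimates}\label{sec.p}

We now bound $\nabla p$ in the two conormal norms used for the velocity.

\begin{Proposition}\label{P.Pre}
We have $\Vert\nabla p\Vert_k+\Vert\nabla p\Vert_{2,\infty}\lec N^2+\nu\Vert\nabla u\Vert_k$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{P.Pre}]
By \eqref{elem} and \eqref{emb} with $j=3$, it is enough to bound $\Vert\nabla p\Vert_{L^2}+\Vert D^2p\Vert_{k-1}$. Since $\partial_zu_3=-\dv_\hh u_\hh$, we have
\begin{equation}\label{u3}
 \Vert\nabla u_3\Vert_{L^2}+\Vert D^2u_3\Vert_{k-1}\lec\Vert\nabla u\Vert_k,
\end{equation}
so we may replace $p$ by $q=p-2\mu\nu u_3$. On the boundary, the third component of \eqref{forced} and \eqref{BC} give $\partial_zp=\nu\partial_z^2u_3=-\nu\dv_\hh\partial_zu_\hh=2\mu\nu\partial_zu_3$. Therefore,
\begin{equation*}
 -\Delta q=\dv R,\qquad \partial_zq|_{\partial\Omega}=0,\qquad\text{where}\quad
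 R=u\cdot\nabla u+2\mu\nu(\nabla u_3-\partial_zu).
\end{equation*}
As $R_3=0$ on $\partial\Omega$, the field $\nabla q+R$ lies in $H$ and is thus orthogonal to $\nabla q$. It follows that
\begin{equation}\label{q1}
 \Vert\nabla q\Vert_{L^2}\le\Vert R\Vert_{L^2}\lec N^2+\nu\Vert\nabla u\Vert_{L^2}.
\end{equation}
Next, the identity
\begin{equation*}
 \dv(u\cdot\nabla u)=\sum_{i,j=1}^2\partial_iu_j\partial_ju_i+(\dv_\hh u_\hh)^2
 +2\nabla_\hh u_3\cdot\partial_zu_\hh
\end{equation*}
shows that $|\dv(u\cdot\nabla u)|_{k-1}\lec Q_k[u]$. Hence, by Lemma~\ref{L.Q} and \eqref{u3},
\begin{equation}\label{q2}
 \Vert\Delta q\Vert_{k-1}\lec N^2+\nu\Vert\nabla u\Vert_k.
\end{equation}

It remains to pass from $\Delta q$ to $D^2q$. Let $\psi=J^\alpha q$. On the boundary, $\partial_z\psi=0$ if $\alpha_3=0$, and $\psi=0$ otherwise. In both cases, integration by parts gives
\begin{equation*}
 \Vert D^2\psi\Vert_{L^2}^2-\Vert\Delta\psi\Vert_{L^2}^2
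 =2\int_{\partial\Omega}\Delta_\hh\psi\,\partial_z\psi=0.
\end{equation*}
In particular, $\Vert D^2q\Vert_{L^2}=\Vert\Delta q\Vert_{L^2}$. For $\alpha\ne0$, we have
\begin{equation*}
 |D^2\psi-J^\alpha D^2q|
 \lec|(\varphi^{\alpha_3})'|\,|\nabla\partial^\alpha q|+|(\varphi^{\alpha_3})''|\,|\partial^\alpha q|
 \lec|D^2q|_{|\alpha|-1}+|\nabla q|_{|\alpha|-1}.
\end{equation*}
Using \eqref{elem}, we obtain $\Vert D^2q\Vert_j\lec\Vert\Delta q\Vert_j+\Vert D^2q\Vert_{j-1}+\Vert\nabla q\Vert_{L^2}$ for $j\ge1$. By induction, $\Vert D^2q\Vert_{k-1}\lec\Vert\Delta q\Vert_{k-1}+\Vert\nabla q\Vert_{L^2}$, and \eqref{q1}--\eqref{q2} complete the proof.
\end{proof}

\section{Concluding the a priori estimates}\label{sec.apri}

\begin{proof}[Proof of Proposition~\ref{P.Ap}]
Let $F=N^2+\nu\Vert\nabla u\Vert_k+\Vert f\Vert_{H^k}$. We apply \eqref{lin} with
\begin{equation*}
 (g,m,r)=(u,k,2),\qquad(u,2,\infty),\qquad(\eta,0,\infty).
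\end{equation*}
By \eqref{equiv}, $N$ is comparable to one plus the sum of these three norms $\Vert g\Vert_{m,r}$. In each case, the expression in parentheses in \eqref{lin} is $\lec F$, by \eqref{forced}, Lemma~\ref{L.Q}, Propositions~\ref{P.Nor} and~\ref{P.Pre}, and $H^k\subset W^{2,\infty}$. Hence
\begin{equation*}
 N(t)^2+\nu\int_0^t\Vert\nabla u\Vert_k^2\,ds
 \lec K^2+\int_0^t\bigl(N^3+\nu N\Vert\nabla u\Vert_k+N\Vert f\Vert_{H^k}\bigr)\,ds.
\end{equation*}
Let $S(t)=\sup_{[0,t]}N$. The force contributes at most $S(t)$, so Young's inequality gives
\begin{equation*}
 S(t)^2+\nu\int_0^t\Vert\nabla u\Vert_k^2\,ds\le C_1^2\bigl(K^2+tS(t)^3\bigr),
\end{equation*}
where $C_1=C_1(\mu,k)\ge1$. Set $T_0=1/(4C_1^3K)$. If $S(t)=2C_1K$ for some $t\le T_0$, then this inequality gives $S(t)^2\le2C_1^2K^2$, a contradiction. By continuity, $S<2C_1K$ on $[0,T]$, and \eqref{main1} follows.

In particular, $\int_0^TF\,ds$ is bounded in terms of $K$, $\mu$, and~$k$. For $0\le m\le k-2$, we apply \eqref{lin} to $(\eta,m,2)$. By Propositions~\ref{P.Nor} and~\ref{P.Pre},
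\begin{equation*}
 \Vert\eta(t)\Vert_m^2+\nu\int_0^t\Vert\nabla\eta\Vert_m^2\,ds
 \lec\Vert\eta(0)\Vert_m^2+\int_0^tF\bigl(1+\Vert\eta\Vert_m^2\bigr)\,ds.
\end{equation*}
Gr\"onwall's inequality, \eqref{equiv}, and \eqref{main1} now give~\eqref{main2}.
\end{proof}

\section{Approximate solutions}\label{sec.app}

The datum $u_0$ need not satisfy \eqref{BC}, let alone the higher compatibility conditions required for smoothness at $t=0$. We enforce \eqref{BC} by a boundary corrector; for compatible approximations in two dimensions, see~\cite{CMR}. The higher conditions are then avoided by using a force that keeps the solution stationary for a short time.

\begin{Lemma}\label{L.data}
Let $u_0\in H$ with $N[u_0]<\infty$. There are $v^n\in H\cap H^\infty$ satisfying \eqref{BC} such that $v^n\to u_0$ in $L^2$ and
\begin{equation*}
 N[v^n]\lec N[u_0],\qquad
 \Vert\nabla v^n\Vert_m\lec1+\Vert\nabla u_0\Vert_m,\qquad 0\le m\le k-2.
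\end{equation*}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.data}]
Extend the horizontal components of $u_0$ evenly in $z$ and the third one oddly. The extension is Lipschitz and divergence-free in~$\RR^3$. Let $v=\rho_\epsilon*u_0$, where $\rho_\epsilon$ is a standard radial mollifier supported in $\{|x|\le\epsilon\}$. Then $v\in H\cap H^\infty$, we have $\partial_zv_\hh=0$ on $\partial\Omega$, and $v\to u_0$ in $L^2$ as $\epsilon\to0$. For a function $g$ that is even or odd in $z$,
\begin{equation*}
 |J^\alpha(\rho_\epsilon*g)|\le
 \begin{cases}
  2^{\alpha_3}\rho_\epsilon*(\mathbf 1_\Omega|J^\alpha g|),&z\ge2\epsilon,\\
  (2\epsilon)^{\alpha_3}|\partial_z^{\alpha_3}\rho_\epsilon|*|\partial_1^{\alpha_1}\partial_2^{\alpha_2}g|,&0<z<2\epsilon,
 \end{cases}
\end{equation*}
because $\varphi(z)\le2\varphi(z-\epsilon)$ in the first case and $\varphi(z)\le2\epsilon$ in the second. Thus $\Vert\rho_\epsilon*g\Vert_{j,r}\lec\Vert g\Vert_{j,r}$. Applied to the entries of $u_0$ and $\nabla u_0$, this gives the asserted bounds for~$v$.

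Let $b=2\mu v_\hh|_{z=0}$, choose $\zeta\in C_c^\infty([0,\infty))$ with $\zeta(s)=s^2/2$ near $0$, and set
\begin{equation*}
 \tilde v=\bigl(\delta\zeta'(z/\delta)\,b,\ -\delta^2\zeta(z/\delta)\dv_\hh b\bigr).
\end{equation*}
This field is divergence-free, with $\tilde v=0$ and $\partial_z\tilde v_\hh=b$ on $\partial\Omega$. Hence $v+\tilde v$ satisfies~\eqref{BC}. Since $\varphi\lec\delta$ on the support of $\tilde v$, the operators $J^\alpha$ produce no negative powers of~$\delta$. Therefore, as $\delta\to0$ with $\epsilon$ fixed,
\begin{equation*}
 \Vert\tilde v\Vert_k+\Vert\tilde v\Vert_{2,\infty}+\Vert\nabla\tilde v\Vert_k=O(\delta^{1/2}),
 \qquad
 \Vert\nabla\tilde v\Vert_{L^\infty}\le\Vert\zeta''\Vert_{L^\infty}\Vert b\Vert_{L^\infty}+O(\delta),
\end{equation*}
where $\Vert b\Vert_{L^\infty}\lec\Vert u_0\Vert_{L^\infty}$. We take $v^n=v+\tilde v$ with $\epsilon=1/n$ and $\delta$ so small that both $O$-terms are at most~$1/n$.
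\end{proof}

\begin{Lemma}\label{L.smooth}
Let $\nu,\epsilon\in(0,1]$, and let $v\in H\cap H^\infty$ satisfy \eqref{BC} and $N[v]\le K$. With $T_0$ as in Proposition~\ref{P.Ap}, there is a smooth solution on $[0,T_0]$ with $u(0)=v$ and with a force satisfying $\int_0^{T_0}\Vert f\Vert_{H^k}\,dt\le\epsilon$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L.smooth}]
\texttt{Step~1.} The Stokes operator.
By \eqref{coer}, the form $a$ defines a self-adjoint operator $A$ on $H$, and $A+\lambda\colon V\to V'$ is an isomorphism for $\lambda=8\mu^2+1$. We need the classical facts that $D(A)$ consists of the fields in $V\cap H^2$ satisfying \eqref{BC}, that $A=-P\Delta$, and that
\begin{equation}\label{stokes}
 \Vert u\Vert_{H^{j+2}}\lec\Vert Au\Vert_{H^j}+\Vert u\Vert_{L^2},\qquad u\in D(A),\quad j\ge0.
\end{equation}
In the half-space they have a short proof. Let $Au=g\in H^j$. Since $A$ commutes with horizontal translations, difference quotients give $\partial_\hh^\beta u\in V$ for $|\beta|\le j+1$. The distribution $W=\Delta u+g$ is divergence-free, and testing with curls shows that it is curl-free. Thus $\partial_zW=(\nabla_\hh W_3,-\dv_\hh W_\hh)$, and all derivatives of $W$ of order at most $j+1$ lie in $H^{-1}$, because the horizontal ones do.

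Lions' lemma (see~\cite{ACM}) states that on a bounded Lipschitz domain, $\psi,\nabla\psi\in H^{-1}$ implies $\psi\in L^2$, with the corresponding bound on the norm. Applying it on unit cubes and summing the squares, we get $W\in H^j$. Then $\partial_z^2u=W-g-\Delta_\hh u$ yields \eqref{stokes} by induction on the number of normal derivatives. Since $W$ is a gradient, $g=-P\Delta u$. The description of $D(A)$ follows from Green's formula
\begin{equation*}
 (-\Delta u,w)=a(u,w)+\int_{\partial\Omega}(\partial_zu_\hh-2\mu u_\hh)\cdot w_\hh,\qquad w\in V,
\end{equation*}
in which the trace of $w_\hh$ may be any field in $C_c^\infty(\RR^2)$.

\smallskip
\noindent\texttt{Step~2.} The nonlinear problem.
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set
\begin{equation*}
 f(t)=\chi(t/\tau)\,P(v\cdot\nabla v-\nu\Delta v),
\end{equation*}
where $\tau>0$ is so small that $\int_0^\infty\Vert f\Vert_{H^k}\,dt\le\epsilon$. We use the following result from~\cite[Sections~3.3--3.4]{H}. Suppose that $Y=D((A+\lambda)^s)$, with $0\le s<1$, and that $\Phi\colon\RR\times Y\to H$ is smooth and bounded on bounded sets. Then
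\begin{equation*}
 \partial_tu+\nu Au=\Phi(t,u),\qquad u(0)=v\in Y,
\end{equation*}
has a unique maximal solution $u\in C([0,T^*);Y)\cap C^\infty((0,T^*);Y)$, with $u(t)\in D(A)$ for $t>0$, and $\Vert u\Vert_Y$ is unbounded if $T^*<\infty$. We may take $s=7/8$ and $\Phi=f-P(u\cdot\nabla u)$, since $Y\subset H^{7/4}\subset H^1\cap L^\infty$.

For $t>0$, the function $\nu Au=\Phi-\partial_tu$ is smooth in time with values in $H$, so $u$ is smooth with values in $H^2$ by~\eqref{stokes}. If $u$ is smooth with values in $H^j$, where $j\ge2$, then $\Phi-\partial_tu$ is smooth with values in $H^{j-1}$, and \eqref{stokes} improves $H^j$ to~$H^{j+1}$. On the other hand, $u=v$ on $[0,\tau]$ by uniqueness. Hence $u\in C^\infty([0,T^*);H^\infty)$, and \eqref{forced} holds with $\nabla p=(I-P)(\nu\Delta u-u\cdot\nabla u)$.

If $T^*\le T_0$, then Proposition~\ref{P.Ap} shows that $\Phi(t,u(t))$ is bounded in $H$ on $[0,T^*)$. The norm of $e^{-\nu tA}\colon H\to Y$ is $O(t^{-7/8})$, so Duhamel's formula bounds $u$ in $Y$, a contradiction. Thus $T^*>T_0$.
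\end{proof}

\section{Proofs of Theorems~\ref{T01} and~\ref{T02}}\label{sec.main}

Let $v^n$ be as in Lemma~\ref{L.data}, so that $N[v^n]\le K=C(\mu,k)N[u_0]$, and let $T=T_0$. For $\nu\in(0,1]$, denote by $u^{\nu,n}$ the solution given by Lemma~\ref{L.smooth} for $v=v^n$ and $\epsilon=1/n$. By Proposition~\ref{P.Ap}, these solutions satisfy \eqref{main1} and \eqref{main2} uniformly in $\nu$ and~$n$. In this section, implicit constants may also depend on~$K$.

If $u$ and $\tilde u$ have viscosities $\nu,\tilde\nu$ and forces $f,\tilde f$, then $U=\tilde u-u$ obeys
\begin{equation}\label{diff}
 \frac12\frac{d}{dt}\Vert U\Vert_{L^2}^2+\tilde\nu a(U,U)
 =(\nu-\tilde\nu)a(u,U)-(U\cdot\nabla u,U)+(\tilde f-f,U).
\end{equation}
This identity is valid in our class of solutions if $\nu,\tilde\nu>0$, since then $U\in L^2(0,T;V)$ and $\partial_tU\in L^2(0,T;V')$. It is also valid if $\nu=\tilde\nu=0$, since then $\partial_tU\in L^2(0,T;H)$.

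\begin{proof}[Proof of Theorem~\ref{T01}]
Applying \eqref{diff}, \eqref{coer}, and Gr\"onwall's inequality to the approximate solutions, we get
\begin{align*}
 \sup_{[0,T]}\Vert u^{\nu,n}-u^{\nu,n'}\Vert_{L^2}
 &\lec\Vert v^n-v^{n'}\Vert_{L^2}+\frac1n+\frac1{n'},\\
 \sup_{[0,T]}\Vert u^{\nu,n}-u^{\tilde\nu,n}\Vert_{L^2}
 &\lec\frac1n+|\nu-\tilde\nu|^{1/2}\bigl(1+\Vert\nabla v^n\Vert_{L^2}\bigr).
\end{align*}
In the second line, we bounded $a(u,U)$ by means of Proposition~\ref{P.Ap} with $m=0$. By the first line, $u^{\nu,n}$ converges in $C([0,T];H)$ to some $u^\nu$ with $u^\nu(0)=u_0$. The two lines together give
\begin{equation}\label{cauchy}
 \sup_{[0,T]}\Vert u^\nu-u^{\tilde\nu}\Vert_{L^2}
 \lec\Vert v^n-u_0\Vert_{L^2}+\frac1n
 +|\nu-\tilde\nu|^{1/2}\bigl(1+\Vert\nabla v^n\Vert_{L^2}\bigr)
\end{equation}
for every~$n$. Choosing first $n$ large and then $\nu,\tilde\nu$ small, we see that $u^\nu$ converges in $C([0,T];H)$, as $\nu\to0$, to some~$u^0$.

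The bounds \eqref{main1} and \eqref{main2} pass to both limits by weak lower semicontinuity. The velocities converge strongly in $L^2$ and their gradients converge weakly-$*$ in $L^\infty$, so the nonlinear term in \eqref{weak} converges as well. For fixed $\nu>0$, the viscous term converges because $u^{\nu,n}\rightharpoonup u^\nu$ in $L^2(0,T;V)$. As $\nu\to0$, it is $O(\nu^{1/2})$ in $L^2(0,T)$ by~\eqref{main1}. Hence $u^\nu$ is a solution for every $\nu\in[0,1]$. It is unique by \eqref{diff} with $u=u^\nu$ and $\tilde\nu=\nu$, since $\nabla u^\nu$ is bounded.

Each $u^\nu$ is a limit in $C([0,T];L^2)$ of smooth fields that are bounded in $L^\infty(0,T;H^k_\cco)$. By the second inequality in \eqref{GN}, the convergence also takes place in $C([0,T];H^{k-1}_\cco)$. Finally, in part~(ii) with $\nu>0$, the fields $u^{\nu,n}$ converge weakly in $L^2(0,T;H^2)$, which preserves~\eqref{BC}.
\end{proof}

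\begin{proof}[Proof of Theorem~\ref{T02}]
The convergence in $L^2$ was shown above. If $\nabla u_0\in L^2$, then $\Vert\nabla v^n\Vert_{L^2}$ is bounded. Letting $\tilde\nu\to0$ and $n\to\infty$ in \eqref{cauchy} then gives the first inequality in~\eqref{rate}. The statements in $L^\infty$ follow from \eqref{main1} and the Gagliardo-Nirenberg inequality $\Vert U\Vert_{L^\infty}\lec\Vert U\Vert_{L^2}^{2/5}\Vert\nabla U\Vert_{L^\infty}^{3/5}$.
\end{proof}

\begin{Remark}\label{R01}
For $k=4$, the norm $\Vert\nabla u^\nu\Vert_4$ in \eqref{main1} cannot be replaced by $\Vert\nabla u^\nu\Vert_5$, even for a fixed $\nu>0$ and $u_0\in H^4(\Omega)$. Indeed, Lemma~\ref{L.Q} and \eqref{main1}, applied to $u^{\nu,n}$, show that $\partial_1^4(u^\nu\cdot\nabla u^\nu)\in L^2_{t,x}$. If $\partial_1^5u^\nu\in L^2(0,T;V)$, then \eqref{weak} gives $\partial_t\partial_1^5u^\nu\in L^2(0,T;V')$. Hence $\partial_1^5u^\nu\in C([0,T];L^2)$, and so $\partial_1^5u_0\in L^2$. This fails for
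\begin{equation*}
 u_0=b(x_1)\,(0,\partial_z\psi,-\partial_2\psi),\qquad
 b\in H^4(\RR)\setminus H^5(\RR),\quad
 0\ne\psi(x_2,z)\in C_c^\infty(\RR\times(0,\infty)),
\end{equation*}
although this datum satisfies \eqref{AKdata} with $m=2$.
\end{Remark}

\end{document}
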